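# Optimal root finding in random recursive dags and Cooper–Frieze networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many vertices of a large unlabelled growing network must be listed so that the first vertex is on the list with probability $1-\varepsilon$? For the uniform random recursive $\ell$-dag with $\ell\ge2$, we show that the answer is $(\log\frac1\varepsilon)^{3+\frac1{\ell-1}+o(1)}$. For the uniform Cooper–Frieze process it is $\exp(\Theta(\sqrt{\log(1/\varepsilon)}))$. The previous upper bounds for such networks were superpolynomial in $1/\varepsilon$. The first result proves the conjecture of Briend, Calvillo and Lugosi that root finding is easier in dags than in trees.

## 1. Introduction

We consider three random graphs $G_n$ on $[n]$, with vertices numbered in order of arrival. In each case the observed graph is undirected and multiple edges are collapsed.

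* **The $\ell$-dag**, $\ell\ge2$. Every vertex $x\ge2$ sends $\ell$ *arrows* to independent uniform elements of $[x-1]$.
* **The uniform Cooper–Frieze process**, $0<\alpha<1$. Start with one vertex. At each step, with probability $1-\alpha$, attach a new vertex to a uniform existing vertex. Otherwise join a uniform pair of distinct existing vertices, if there is one. Stop just before vertex $n+1$ arrives.
* **The simplified Cooper–Frieze graph** of [4]. Add to a uniform random recursive tree each edge $xy$ independently with probability $\min\{1,c_0/(\max(x,y)-1)\}$, where $c_0>0$.

A *rule*, possibly randomized, sees $G_n$ with its labels uniformly permuted and returns a set of vertices. Let $K^*(\varepsilon)$ be the least $K$ such that, for every $n$, some rule returns at most $K$ vertices and includes the root $1$ with probability at least $1-\varepsilon$.

### Previous results

For the uniform random recursive tree, $K^*(\varepsilon)=\exp(\Theta(\sqrt{\log(1/\varepsilon)}))$. The lower bound is due to Bubeck, Devroye and Lugosi [5], and the upper bound to Addario-Berry, Fontaine, Khanfir, Langevin and Têtu [1]. For the preferential attachment tree, $K^*(\varepsilon)=\varepsilon^{-1+o(1)}$ [5, 7].

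For $\ell$-dags and simplified Cooper–Frieze graphs, Briend, Calvillo and Lugosi [4] proved
$$K^*(\varepsilon)\le\exp\big(O(\log(1/\varepsilon)\log\log(1/\varepsilon))\big).$$
They conjectured that root finding is easier in the $\ell$-dag than in the tree, and asked for lower bounds. To my knowledge their bound has not been improved. Later work on graphs with cycles treats degree-based rules [2] and trees with homogeneous noise [3, 8].

### New results

**Theorem 1.** For the $\ell$-dag with fixed $\ell\ge2$, as $\varepsilon\to0$,
$$K^*(\varepsilon)=\big(\log(1/\varepsilon)\big)^{\kappa+o(1)},\qquad \kappa=3+\frac1{\ell-1}.$$
The upper bound is attained by a rule running in time $C(\ell,\varepsilon)n^{O(1)}$.

**Theorem 2.** For the uniform Cooper–Frieze process with fixed $\alpha$, as $\varepsilon\to0$,
$$K^*(\varepsilon)=\exp\Big(\Theta\big(\sqrt{\log(1/\varepsilon)}\big)\Big).$$
The upper bound holds in all three models, with a rule running in time polynomial in $n$ and $\log(1/\varepsilon)$.

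Thus a second arrow per vertex makes the confidence set polylogarithmic, while the extra edges of the Cooper–Frieze process leave its order as for trees. We claim no lower bound for the simplified model, which for $c_0\ge2$ forces a clique at the root.

The exponent $\kappa$ has the following informal explanation. Alternative histories of a dag arise by reversing paths that end at vertices with fewer than $\ell$ distinct parents. Ignoring logarithms, at a probability cost $e^{-L}$ one can have $L$ such vertices. One can postpone any of them until it has $L$ descendants. One can also advance a vertex together with $L$ of its ancestors, which spans a period during which descendant sets grow by a factor $L^{\ell/(\ell-1)}$. The product of these three factors is $L^\kappa$.

Section 2 proves the upper bound of Theorem 2. Sections 3 and 4 prove that of Theorem 1. Section 5 proves both lower bounds.

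**Conventions.** We write $[t]=\{1,\dots,\lfloor t\rfloor\}$. Constants $C,c>0$ may change from line to line. They depend only on the model and on a fixed parameter $\eta$ introduced later. We take $\varepsilon$ small. It suffices to bound the size of a rule's output with high probability, since an oversized output can be replaced by the empty set.

A uniform recursive tree on $m$ vertices satisfies $\mathbb E\sum_x2^{\mathrm{depth}(x)}=\prod_{i<m}(1+2/i)\le m^2$. Hence
$$\mathbb P(\text{height}>h)\le m^22^{-h}.\tag{1}$$

## 2. Flowers and the upper bound in Theorem 2

Each model contains a uniform random recursive tree $\mathcal T$. In the dag it is formed by the first arrows. Part (a) of the next lemma extends [4, Proposition 1].

**Lemma 3.** There are constants $C_1\ge1$ and $c_1>0$ such that the following hold.

(a) If a graph $F$ has at most $2m$ edges inside $[m]$ for every $m$, then $\mathbb P(F\subseteq G_n)\le\prod_{xy\in F}C_1/\max(x,y)$.

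(b) Let $2t\le n$, and let $\mathcal P$ be a set of pairs in $[t]$ determined by $\mathcal T$. Given $\mathcal T$, the probability that no pair in $\mathcal P$ is an edge is at most $e^{-c_1|\mathcal P|/t}$.

*Proof.* In a recursive tree, prescribed edges are either incompatible or independent, and each has probability at most $2/\max(x,y)$. For the dag and the simplified graph, (a) follows by summing over the assignments of the edges of $F$ to the independent layers. Part (b) follows by using the second layer alone.

In the Cooper–Frieze process, let $\Gamma_m$ be the number of edge steps made while there are $m$ vertices. These variables are independent and geometric with mean $\gamma=\alpha/(1-\alpha)$. Each stage $m\in(t,2t]$ independently adds a pair of $\mathcal P$ with probability at least $\alpha|\mathcal P|/(2t^2)$. This gives (b).

For (a), represent $\Gamma_m$ as Poisson with mean $\gamma\zeta_m$, where the $\zeta_m$ are independent standard exponentials. Given $(\zeta_m)$, the extra edges are independent. A pair with larger endpoint $j$ has probability at most $\gamma X_j/j$, where $X_j=j\sum_{m\ge j}\zeta_m/\binom m2$.

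For $F'\subseteq F$, write $\sum_{e\in F'}X_{\max e}=\sum_m a_m\zeta_m$. Then $a_m\le8$ and $\sum a_m\le4|F'|$. Using $x\le16e^{x/16}$,
$$\mathbb E\prod_{e\in F'}X_{\max e}\le16^{|F'|}\prod_m(1-a_m/16)^{-1}\le27^{|F'|}.$$
Now sum over the ways of splitting $F$ into tree edges and extra edges. ∎

A *$k$-flower* at $v$ consists of $k$ cycles through $v$, otherwise vertex-disjoint, of total length at most $500k^2$. This notion is inspired by the double cycles of [4]. Let $B_k$ be the set of vertices that have a $k$-flower, except that $B_k=[n]$ if $n\le e^{500k}$.

The set $B_k$ is computable in polynomial time. Give each edge cost one, add a free loop at every vertex other than $v$, and find a cheapest subgraph with degree $2k$ at $v$ and degree $2$ elsewhere. This is a minimum-cost factor problem, which reduces to weighted matching [10].

**Lemma 4.** There is a constant $C_2\ge500$ such that, for all large $k$:

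(a) $\mathbb P(B_k\not\subseteq[e^{C_2k}])\le e^{-k^2}$.

(b) $\mathbb P(|[J]\setminus B_k|\ge j)\le e^{-kj}+e^{-k^2}$ for all positive integers $J\le e^k$ and $j$.

*Proof.* We may assume $n>e^{500k}$.

(a) We have $\sum_y y^{-1/2}/\max(x,y)\le4x^{-1/2}$ and $1/\max(y,v)\le(yv)^{-1/2}$. So the sum of $\prod C_1/\max(x,y)$ over cycles of length $i$ through $v$ is at most $(4C_1)^i/v$.

Lemma 3(a) applies to flowers, and there are at most $2^{500k^2}$ choices of cycle lengths. Hence $\mathbb P(v\in B_k)\le(8C_1)^{500k^2}v^{-k}$. Sum over $v>e^{C_2k}$.

(b) Put $t=\lceil e^{11k}\rceil$. For $j$ given vertices of $[J]$, their total number of $\mathcal T$-children in $(J,t]$ is a sum of independent indicators with mean at least $10kj$. It is less than $4kj$ with probability at most $e^{4kj-10(1-1/e)kj}\le e^{-2kj}$. So, except with probability $e^{-kj}$, fewer than $j$ vertices of $[J]$ have fewer than $4k$ such children.

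Condition on $\mathcal T[t]$, and fix $v\in[J]$ together with $4k$ of its children in $(J,t]$. Deleting the edges of $\mathcal T[t]$ from $\mathcal T[t^6]$ leaves $t$ trees. Their sizes form a uniform composition of $t^6$, by Pólya's urn. Given the sizes, they are independent uniform recursive trees.

The probability that $k$ specified trees all have size at most $t^4$ is at most
$$t^{4k}\binom{t^6-1}{t-1-k}\Big/\binom{t^6-1}{t-1}\le(2/t)^k.$$
By (1), the probability that they all have height above $13\log_2t$ is at most $t^{-k}$. Thus, except with probability $2^{4k+1}(2/t)^k$, at least $2k$ of the chosen children carry trees of size at least $t^4$ and height at most $13\log_2t$.

Pair up $2k$ of these trees. By Lemma 3(b), all $k$ pairs are joined by edges except with probability $ke^{-c_1t^2}$. This gives $k$ cycles through $v$, otherwise disjoint, each of length at most $26\log_2t+3\le500k$. The total failure probability is at most $e^{-2k^2}$. Sum over $v\in[J]$. ∎

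**The rule.** Put $a=\lceil\sqrt{2\log(1/\varepsilon)}\rceil$, and call $a,2a,4a,\dots$ the *levels*. Let $k(v)$ be the least level $k$ with $v\in B_k$, and give $v$ the weight $\sqrt{k(v)/a}$. Return every vertex joined to $B_a$ by a path of total vertex weight at most $7a$. This is a shortest-path computation.

**The root is returned.** Apply Lemma 4 with $J=a+1$ and $j=\lfloor a^2/k\rfloor+1$, noting that $kj\ge\max(a^2,k)$. Except with probability $O(e^{-a^2}\log a)$, every level satisfies
$$B_k\subseteq[e^{C_2k}],\qquad |[a+1]\setminus B_k|\le a^2/k.\tag{2}$$
The connected set $[a+1]$ then meets $B_a$. Its total weight is at most $a+1+\sum_{i\ge0}a2^{-i}2^{(i+1)/2}\le7a$. So the root is returned.

**The output is small.** Put $w(x)=\exp(-\sqrt{(\log x)/a})$. Call a path *cheap* if it has at most $7a$ vertices and the product of $w$ over its vertices is at least $e^{-7a\sqrt{C_2}}$. Under (2), the output lies in the set $O$ of endpoints of cheap paths of $G_n$ starting in $[e^{C_2a}]$.

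Let $f(x)=\exp(\frac12\sum_{y>x}w(y)/y)$. An integral comparison gives $1\le f\le e^a$. Also $w(y)f(y)/y\le2(f(y-1)-f(y))$, and $f(y)\le f(x)\sqrt{x/y}$ for $y<x$. Therefore
$$\sum_{y\ne x}\frac{w(y)f(y)}{\max(x,y)}\le4f(x).$$
Iterating this inequality shows that the sum of $\prod C_1/\max(x,y)$ over all possible cheap paths from a given vertex is at most
$$\mu=e^{7a\sqrt{C_2}+a}\sum_{0\le i<7a}(4C_1)^i\le e^{Ca}.$$

Given $v_1,\dots,v_a\in O$, choose cheap paths $P_i$ ending at $v_i$, one after another. By passing to a final segment, we may require that $P_i$ starts in $[e^{C_2a}]\cup P_1\cup\dots\cup P_{i-1}$ and otherwise avoids this set. The paths are then edge-disjoint and their union is a forest. Lemma 3(a) gives
$$\mathbb E|O|^a\le\big((e^{C_2a}+7a^2)\mu\big)^a\le e^{Ca^2}.$$
Hence $\mathbb P(|O|>e^{(C+1)a})\le e^{-a^2}$. This proves the upper bound in Theorem 2. ∎

## 3. Growth estimates for the dag

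The *parents* of $x$ are the heads of its arrows, and $x$ is their *child*. A vertex is *deficient* if it has fewer than $\ell$ distinct parents. Write $A(X)$ and $D(X)$ for the sets of ancestors and descendants of $X$, both including $X$. Let $\mathcal F_t$ be generated by the arrows from $[t]$. For a set $W$, put $W_t=|W\cap[t]|$.

The typical growth of ancestor and descendant sets is studied in [6, 9]. We need tail bounds that tolerate deletions.

**Lemma 5.** Let $N_j$ be the sum of the first $j$ terms of an adapted sequence of indicators with conditional means $p_i$. Let $h>0$ and $0<\delta\le1$. Each of the following holds simultaneously for all $j$ with probability at least $1-e^{-h}$.

(a) $N_j\ge(1-\delta)\sum_{i\le j}p_i-h/\delta$.

(b) $N_j\le2\sum_{i\le j}p_i+h$.

(c) $N_j+b\le2e^\Lambda(b+h)$, provided $p_i\le a_i(N_{i-1}+b)$ for deterministic $a_i,b\ge0$ with $\sum a_i\le\Lambda$.

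*Proof.* For (a) and (b), apply the maximal inequality to the supermartingale $\exp(\theta N_j-(e^\theta-1)\sum_{i\le j}p_i)$, with $\theta=-\delta$ and $\theta=1$.

For (c), the function $\theta(u)=-\log(1-e^{-u}/2)$ is convex and satisfies $\theta'=1-e^\theta$. So $\exp(\theta(a_1+\dots+a_j)(N_j+b))$ is a supermartingale starting at $2^b$. Finally, $\theta(u)\ge e^{-\Lambda}/2$ for $u\le\Lambda$. ∎

For a fixed set $X$ and $1\le s\le t$, each of the following bounds fails with probability at most $e^{-h}$:
$$|D(X)\cap[t]|\le C(|X|+h)(t/s)^\ell\qquad\text{if }\min X\ge s,\tag{3}$$
$$|A(X)\setminus[s]|\le C(|X|+h)(t/s)^{\ell-1}\qquad\text{if }\max X\le t.\tag{4}$$
Both follow from Lemma 5(c), with $N$ counting the vertices found outside $X$. For (3), scan upwards: $x$ is found with probability at most $\ell(N+|X|)/(x-1)$. For (4), scan downwards. On reaching $x$, at most $\ell|X|+(\ell-1)N$ arrows of known ancestors have not yet landed, and each is uniform on $[x]$.

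**Lemma 6.** Let $T\le n$ be large, $g=\log T$, $s\in[T]$ and $h\ge1$. Let $W$ be a random set with $W\cap[t]$ measurable with respect to $\mathcal F_t$ for $t\ge s$. Suppose that at most $h$ vertices of $(s,T]\setminus W$ have a parent in $W$. With probability at least $1-e^{-h}$, if $W_s\ge4hg^2$, then
$$\frac{W_t}{t}\ge\min\Big\{1-4g^{-2},\ g^{-C}\,\frac{W_s\,t^{\ell-1}}{s^\ell}\Big\}\qquad\text{for all }s\le t\le T.\tag{5}$$

*Proof.* Put $\delta=g^{-2}$ and $\phi(u)=1-(1-u)^\ell$. Lemma 5(a) gives
$$W_t\ge W_s/2+(1-\delta)\sum_{s\le x<t}\phi(W_x/x).$$
Since $\phi$ is increasing, induction gives $W_t/t\ge u_t$, where
$$u_s=\frac{W_s}{2s},\qquad u_{x+1}=u_x+\frac{\psi(u_x)}{x+1},\qquad\psi(u)=(1-\delta)\phi(u)-u.$$
We have $\psi(u)\ge u(1-u)/2$ on $[0,1-4\delta]$, and $\psi(u)\ge(\ell-1-\ell^2\delta)u$ on $[0,\delta]$. The update map is increasing, so the sequence stays at or above $1-4\delta$ once it gets there.

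Suppose $u_t<1-4\delta$. Then $u_x$ increases on $[s,t]$, and step $x$ multiplies $u/(1-u)$ by at least $1+1/(2x+2)$. Consequently $u_x\le\delta$ for $s\le x\le c\delta^4t$. Apply the second bound on $\psi$ in that range, using $\delta\log T\le1$. This gives $u_t\ge cu_s(\delta^4t/s)^{\ell-1}$, which also holds when the range is empty. ∎

**Lemma 7.** There is an integer $C_0\ge2$ such that, for every $L\ge1$, the following holds with probability at least $1-e^{-L}$. Every set $X$ of size $k\ge L$ that spans at least $(\ell-0.01)k$ arrows has at least $k/20$ elements in $[C_0k]$.

*Proof.* Let $X$ be a counterexample, and let $d(x)$ count the arrows from $x$ into $X$. From $X\setminus[C_0k]$, remove the longest final segment on which $d$ has average below $3/2$, if there is one. This removes at most $k/50$ vertices.

There remain $x_1<\dots<x_j$, with $0.9k\le j\le k$, such that $d$ has average at least $3/2$ on every final segment. Put $q_i=k/(x_i-1)\le1$. Summation by parts gives $\prod q_i^{d(x_i)}\le\prod q_i^{3/2}$.

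Take a union bound over $X\cap[C_0k]$, the $x_i$, and the sets of arrows counted by the $d(x_i)$. Since $\sum_{x>C_0k}(k/(x-1))^{3/2}\le3k/\sqrt{C_0}$, a counterexample of size $k$ exists with probability at most
$$(20eC_0)^{k/20}\sum_{0.9k\le j\le k}\frac{(3\cdot2^\ell k/\sqrt{C_0})^j}{j!}.$$
For large $C_0$ this is at most $e^{-2k}$. Sum over $k\ge L$. ∎

## 4. The upper bound in Theorem 1

### 4.1 The rule

Fix $0<\eta<1/(100\ell)$. Put $L=\lceil2\log(1/\varepsilon)\rceil$ and $\rho_0=\lceil L^{3/(1-7\eta)}\rceil$. The *scales* are $\rho_0,2\rho_0,4\rho_0,\dots,\rho_1$, where $\rho_1$ is the first of these numbers that is at least $e^{C_2L}$.

We may assume $n\ge\rho_1^3$. Otherwise the rule first grows the observed graph to that size, which requires no labels.

To a scale $\rho$ we attach the parameters
$$T=\rho^3,\quad g=\log T,\quad\lambda=\rho^\eta,\quad\Delta=Lg,\quad m=\lceil L\lambda\rceil,\quad M=\lceil L\lambda^2\rceil,$$
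$$r=\lfloor\rho/\lambda\rfloor,\qquad r'=\lceil\rho\lambda^4\rceil,\qquad q=\lceil r'\lambda M^{1/(\ell-1)}\rceil.$$
Then $\rho\ge L^3\lambda^7$, $\ \Delta\le m\le M\le\rho^{1/3}$ and $q\le\rho^2$. We write $a\lesssim b$ for $a\le g^Cb$. For large $L$, uniformly over the scales, $\lambda$ exceeds any fixed power of $g$.

Let $\tau$ be an ordering of the vertices, and let $S_t$ be the set of its first $t$ vertices. The *$\tau$-parents* of a vertex are its $\tau$-earlier neighbours. Define $A_\tau$ and $D_\tau$ accordingly. Terms without the prefix $\tau$ always refer to the true order.

Call $\tau$ *admissible* if every vertex has at most $\ell$ $\tau$-parents and the following hold at every scale.

* **(A1)** $S_T$ spans at least $\ell T-\Delta$ edges.
* **(A2)** If $X\subseteq S_\rho$ and $|X|\le\ell M$, then $|A_\tau(X)|\le g^2(M\rho^{\ell-1})^{1/\ell}$.
* **(A3)** If $X\cap S_\rho=\emptyset$, $|X|\le m$ and $\rho\le t\le T$, then $|D_\tau(X)\cap S_t|\le g^2m(t/\rho)^\ell$.

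**The rule returns every vertex of $B_L$ that comes first in some admissible order.**

We shall discard $O(1)$ events per scale, each of probability $O(e^{-L})$. There are $O(L)$ scales, so the total discarded probability is less than $\varepsilon$.

First, we may assume the conclusion of Lemma 7 and, by Lemma 4, that $1\in B_L\subseteq[\rho_1]$.

We may also assume that the true order is admissible. A vertex $x\ge2$ is deficient with probability at most $\ell^2/(x-1)$, so (A1) follows from Lemma 5(b). Conditions (A2) and (A3) follow from (4) and (3) by union bounds over subsets of $[T]$, with $h=CMg$ and $h=Cmg$ respectively. For (A2), take $s=(M\rho^{\ell-1})^{1/\ell}$ in (4).

Thus the root is returned, and $[T]$ contains at most $\Delta$ deficient vertices. It remains to bound the size of the output.

Let $\tau$ be admissible, and let $X\subseteq S_T$ be closed under taking $\tau$-parents. By (A1), the shortfall of $\tau$-parents from $\ell$, summed over $X$, is at most $\Delta$. Every vertex also has at most $\ell$ true parents. Therefore:
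$$X\text{ spans at least }\ell|X|-\Delta\text{ edges, and at most }\Delta\text{ of its vertices have a parent outside }X.\tag{6}$$

### 4.2 Cones

A *cone* $W\subseteq[T]$ is specified by a start time $s_0\in\{0,\dots,T\}$, an interval $I\subseteq[s_0]$, and a set of at most $3\Delta$ *exceptions*. It is built in increasing order. A vertex $x\le s_0$ is *invited* if $x\in I$, and a vertex $x>s_0$ is invited if it has a parent in $W$. The cone consists of the invited non-exceptions and the uninvited exceptions.

There are at most $e^{CLg^2}$ specifications, and each defines an adapted set. Apply Lemmas 6 and 5(b) with $h=Lg^3$ and take a union bound. We may then assume the following for all cones.

* **(C1)** Inequality (5) holds whenever $s\ge s_0$ and $W_s\ge m/2$.
* **(C2)** If $s_0=0$ and $W_r\le r/2$, the number of vertices of $[r]$ with at least two parents in $W$ is $\lesssim m+W_r^2/r$.

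To see (C2), note that Lemma 5(b) bounds this number by $h+C\sum_{x<r}(W_x/x)^2$. By (C1), each $x<r$ satisfies $W_x<m/2$ or $W_x/x\lesssim W_r/r$. Finally, $\sum_x\min(1,m/x)^2\le2m$.

### 4.3 Vertices that can be postponed

Call $Y\subseteq[r]$ *removable* if it has the following two properties.

* **(R1)** Every vertex of $Y$ is deficient or has a parent in $Y$.
* **(R2)** For every $Z\subseteq Y$, at most $\ell|Z|$ edges lie inside $Z$ or join $Z$ to $[r]\setminus Y$.

If $Y$ and $Y'$ are removable, so is $Y\cup Y'$. To check (R2), apply it to $Z\cap Y$ in $Y$ and to $Z\setminus Y$ in $Y'$.

Let $U$ be the union of all removable sets of size at most $m$. It is $\mathcal F_r$-measurable.

**Lemma 8.** $|U|\le m^2\lambda$.

*Proof.* Otherwise some union $W$ of removable sets of size at most $m$ satisfies $m^2\lambda<|W|\le2m^2\lambda\le r/2$.

By (A1) for the true order, at least $\ell|W|-\Delta$ edges lead from vertices of $W$ to their parents. So (R2), with $Z=W$, shows that at most $\Delta$ vertices of $[r]\setminus W$ have a parent in $W$. Together with (R1), this shows that $W$ is the restriction to $[r]$ of a cone with $s_0=0$.

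Call a vertex of $W$ a *source* if it is deficient or has at least two parents in $W$. Since $|W|^2/r\le4m^4\lambda^2/r\le m$, property (C2) shows that there are $\lesssim m$ sources. Every other vertex of $W$ has exactly one parent in $W$. So $W$ splits into trees rooted at the sources. We show that each such tree $\mathcal S$ has at most $2^\ell(\ell+1)m$ vertices. This gives $|W|\lesssim m^2$, a contradiction.

Each vertex of $\mathcal S$ lies in a removable $Y\subseteq W$ with $|Y|\le m$. By (R1), $Z=Y\cap\mathcal S$ is a subtree containing the source. Its non-source vertices have $\ell(|Z|-1)$ edges to parents. These parents lie in $Z$ or outside $W$, so the edges are counted in (R2). The tree edges from $\mathcal S\setminus Z$ to $Z$, which we call *boundary edges*, are also counted. Hence every vertex of $\mathcal S$ lies in a rooted subtree with at most $m$ vertices and at most $\ell$ boundary edges.

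Call a vertex *big* if its full subtree in $\mathcal S$ has more than $m$ vertices. We may assume that the source is big. Let $b$ be a leaf of the tree of big vertices, and take a subtree $Z\ni b$ as above. Every big branch leaving the path to $b$ contains, or is attached by, its own boundary edge. So there are at most $\ell$ such branches. A walk from the source to successive uniformly chosen big children therefore ends at $b$ with probability at least $2^{-\ell}$. Hence there are at most $2^\ell$ such leaves.

The path to $b$, together with the non-big branches attached to it, has at most $m$ vertices in $Z$ and at most $\ell m$ outside $Z$. As $b$ varies, these sets cover $\mathcal S$. ∎

Define $V=V_\rho$ as follows. Put $V\cap[r]=U$, and let $x>r$ belong to $V$ if it is deficient or has a parent in $V$. Say that a vertex is *reversed* by $\tau$ if one of its children precedes it in $\tau$.

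**Lemma 9.** If an admissible $\tau$ reverses $y$ and $y\notin S_\rho$, then $y\in V_\rho$.

*Proof.* A reversed vertex that is not deficient has a $\tau$-later parent, since otherwise it would have more than $\ell$ $\tau$-parents. That parent is itself reversed. So every reversed vertex starts a directed path, increasing in $\tau$, that ends at a deficient vertex.

Let $Y$ be the set of $x\le r$ that start a directed path, possibly trivial, which avoids $S_\rho$ and ends at a deficient vertex. It suffices to prove $Y\subseteq U$, because the whole path from $y$ then lies in $V$.

Clearly $Y$ satisfies (R1). For (R2), we show that any neighbour $x\in[r]\setminus Y$ of a vertex $z\in Y$ precedes $z$ in $\tau$. This is clear if $x\in S_\rho$. Otherwise $x$ is a parent of $z$, since a child outside $S_\rho$ would belong to $Y$. If $x$ followed $z$, it would be reversed and would again belong to $Y$. Thus each edge counted in (R2) joins a vertex of $Z$ to one of its $\tau$-parents, and $Y$ is removable.

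It remains to show that $|Y|<m$. Suppose not, and let $Y\cap[s]$, with $s\le r$, consist of its first $m$ elements. Put
$$t=\big\lfloor\lambda^{-1/2}(\rho^\ell/m)^{1/(\ell-1)}\big\rfloor\in[\rho,\rho^2],\qquad X=S_t\setminus D_\tau(Y\cap[s]).$$
By (A3), $k=|X|\ge t-g^2\lambda^{-1/2}t\ge t/2$. The set $X$ is closed under taking $\tau$-parents. By (6) and Lemma 7, it has density at least $1/(20C_0)$ in $[C_0k]$.

Define $W$ by $W\cap[s]=Y\cap[s]$, and let $x\in(s,T]$ belong to $W$ if it has a parent in $W$ and $x\notin X$. Then $W$ is disjoint from $X$. It is a cone with $s_0=0$. Indeed, every exception is a deficient vertex, a vertex of $S_\rho$ with a parent outside $S_\rho$, or a vertex of $X$ with a parent outside $X$. There are at most $\Delta$ of each kind.

Since $m(C_0k)^{\ell-1}/s^\ell\ge mt^{\ell-1}/r^\ell\ge c\lambda$, property (C1) gives $W$ density at least $1-4g^{-2}$ in $[C_0k]$. This contradicts $W\cap X=\emptyset$. ∎

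### 4.4 Vertices that can be advanced

Let $H(y)$ be the set of arrows from $A(y)\setminus[r']$ into $[r']$. Put
$$Q=Q_\rho=\{y:|H(y)|<\ell M\}.$$
This set contains $[r']$ and is closed under taking parents. Moreover, $Q\cap[t]$ is $\mathcal F_t$-measurable.

**Lemma 10.** $|Q|\le q$.

*Proof.* Take $2\ell M$ disjoint intervals in $[r']$, each of length $\lfloor r'/(2\ell M)\rfloor\ge m$. Consider their cones with start time $r'$ and no exceptions. Since $(q/r')^{\ell-1}/M\ge\lambda$, property (C1) gives each cone density at least $1-4g^{-2}$ in $[C_0q]$.

A vertex $y\in(r',T]$ lies in one of these cones exactly when an arrow of $H(y)$ lands in the corresponding interval. So every vertex of $Q$ misses at least half of the cones. Hence $Q$ has density at most $8g^{-2}$ in $[C_0q]$.

If $|Q|\ge q$, its first $q$ elements span $\ell(q-1)$ arrows. This contradicts Lemma 7. ∎

We may assume one more property.

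* **(C3)** Suppose $y\in Q$ and $|H(y)|\ge M$. If a cone $W$ has at least $r'/2$ elements in $(\rho,r']$, then some arrow of $H(y)$ lands in $W\cap(\rho,r']$.

To justify this, reveal $\mathcal F_{r'}$ and the heads of all arrows that land outside $[r']$. This determines $Q$, the sets $H(y)$, and all cones up to time $r'$. The remaining arrows are independent and uniform on $[r']$. When $|Q|\le q$, property (C3) therefore fails with conditional probability at most $qe^{CLg^2}2^{-M}\le e^{-L}$.

**Lemma 11.** If $\tau$ is admissible and $A(y)\setminus[\rho]\subseteq S_\rho$, then $y\in Q_\rho$.

*Proof.* Suppose $y\notin Q$. Its earliest ancestor outside $Q$ has all its parents in $Q$, and one of them, $y'$, must satisfy $|H(y')|\ge M$.

Let $X_0$ be the set of heads of arrows of $H(y')$ that lie in $(\rho,r']$. Then $X_0\subseteq S_\rho$ and $|X_0|\le\ell M$. By (A2), the set $X=A_\tau(X_0)$ has size at most $g^2k$, where $k=(M\rho^{\ell-1})^{1/\ell}\in[L,\rho]$.

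Among the first $\lfloor|X|/L\rfloor+1$ consecutive intervals of length $m$, some interval $I$ contains at most $L$ elements of $X$. Its right endpoint $s$ satisfies $s\lesssim\lambda k$, so $s\le r'$.

Define $W$ by $W\cap[s]=I\setminus X$, and let $x\in(s,T]$ belong to $W$ if it has a parent in $W$ and $x\notin X$. By (6), this is a cone with start time $s$ and at most $L+\Delta$ exceptions. Moreover $W_s\ge m/2$, and
$$\frac{W_s\,(r')^{\ell-1}}{s^\ell}\gtrsim\frac{L\lambda\cdot\rho^{\ell-1}\lambda^{4(\ell-1)}}{\lambda^\ell\cdot L\lambda^2\rho^{\ell-1}}=\lambda^{3\ell-5}\ge\lambda.$$
By (C1), $W$ has at least $r'/2$ elements in $(\rho,r']$. But it avoids $X_0$, which contradicts (C3). ∎

### 4.5 Counting the possible roots

Define
$$R=Q_{\rho_0}\cup\bigcup_{\text{scales }\rho<\rho_1}\big((V_\rho\cap Q_{2\rho})\setminus[\rho]\big).$$
This set does not depend on $\tau$, and $R\cap[t]$ is $\mathcal F_t$-measurable.

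**Lemma 12.** Every $y\le\rho_1$ that is reversed by an admissible order belongs to $R$.

*Proof.* The inclusion $A(y)\setminus[\rho]\subseteq S_\rho$ holds trivially at $\rho_1$. If it holds at $\rho_0$, apply Lemma 11.

Otherwise it fails at some scale $\rho$ and holds at $2\rho$. Then $y>\rho$ and $y\in Q_{2\rho}$. Take a directed path from $y$ to a vertex outside $[\rho]\cup S_\rho$, and let $y'$ be its first vertex outside $S_\rho$. Either $y'=y$ or $y'$ has a child in $S_\rho$. In both cases $y'$ is reversed, so $y'\in V_\rho$ by Lemma 9. Since $y'>r$, its descendant $y$ also lies in $V_\rho$. ∎

We next bound $|V_\rho\cap Q_{2\rho}|$. Let $\bar q$ be the parameter $q$ at scale $2\rho$, and let $\Psi_t=|V_\rho\cap Q_{2\rho}\cap[t]|$. By Lemma 8, $\Psi_r\le m^2\lambda$.

A vertex $t+1>r$ of $V_\rho\cap Q_{2\rho}$ has all its parents in $Q_{2\rho}$. It also has a parent in $V_\rho$ or two arrows with the same head. As long as $|Q_{2\rho}\cap[t]|\le\bar q$, this has conditional probability at most
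$$\frac\ell t\min(1,\bar q/t)^{\ell-1}(\Psi_t+\ell).$$
The coefficients of $\Psi_t+\ell$ sum over $t\ge r$ to at most $\ell\log(\bar q/r)+C$, and $\bar q/r\le C\lambda^8L^{1/(\ell-1)}$. Apply Lemma 5(c), stopping the count if the bound of Lemma 8 or 10 is exceeded. We may then assume
$$|V_\rho\cap Q_{2\rho}|\le Cm^2\lambda(\bar q/r)^\ell\le CL^\kappa\rho^{(8\ell+3)\eta}.$$
Lemma 10 also gives $|Q_{\rho_0}|\le CL^\kappa\rho_0^{14\eta}$.

Only scales below $t$ contribute to the union in $R\cap[t]$. Hence, with $\beta=10\ell\eta<0.1$,
$$|R\cap[t]|\le L^\kappa t^\beta\qquad(t\ge\rho_0).$$

If the rule returns $v$, then $v\le\rho_1$ and some admissible order reverses every parent of $v$. So all parents of $v$ lie in $R$. Put $t_0=L^{\kappa/(1-\beta)}\ge\rho_0$. By Lemma 5(b), except with probability $e^{-L}$, the number of vertices with all parents in $R$ is at most
$$1+L+2\sum_t\Big(\frac{|R\cap[t]|}{t}\Big)^\ell\le1+L+2t_0+2\sum_{t>t_0}(t_0/t)^{\ell(1-\beta)}\le Ct_0.$$
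Since $\eta$ is arbitrarily small, $K^*(\varepsilon)\le L^{\kappa+o(1)}$.

**Running time.** Conditions (A1)–(A3) involve only the first $T_1=\rho_1^3$ vertices of $\tau$. Put $k=\lceil\log T_1\rceil$. By Lemma 4, $[T_1]\subseteq B_k\subseteq[e^{C_2k}]$ except with probability $O(e^{-L})$. So the rule may abort if $|B_k|>e^{C_2k}$, and otherwise try only initial segments drawn from $B_k$. Their number is bounded independently of $n$.

A segment that satisfies the conditions extends to an admissible order exactly when all other vertices can be deleted one at a time, each having degree at most $\ell$ when deleted. This can be tested greedily. ∎

## 5. Lower bounds

As in the tree case [5], we compare the likelihoods of different roots. Let $\omega$ be an outcome in a countable probability space that determines $G_n$.

**Lemma 13.** Let $\mathcal E$ be an event. Suppose that for every $\omega\in\mathcal E$, at least $2K$ vertices $v$ are assigned an outcome $\omega^v$ such that

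* the rooted graphs $(G_n(\omega^v),1)$ and $(G_n(\omega),v)$ are isomorphic, and
* $\mathbb P(\omega^v)\ge a\,\mathbb P(\omega)$.

Suppose that each outcome arises in this way from at most $b$ outcomes $\omega$. Then every rule of size $K$ fails with probability at least $a\,\mathbb P(\mathcal E)/(2b)$.

*Proof.* For each $\omega\in\mathcal E$, choose one of these vertices $v$ that the rule omits with probability at least $1/2$. The rule then fails on $\omega^v$ with probability at least $1/2$. Sum over $\omega$. ∎

### 5.1 The Cooper–Frieze process

Let $n$ be large, and let $\omega$ be the list of steps from the arrival of vertex 2 onwards. With $\Gamma_m$ as in Lemma 3,
$$\mathbb P(\omega)=\prod_{m=2}^n\frac{1-\alpha}{m-1}\left(\frac{\alpha}{\binom m2}\right)^{\Gamma_m}.$$
Let $\mathcal E$ be the event that $\mathcal T$ has height at most $3\log_2n$ and $\sum_m\Gamma_m/(m-1)\le C\log n$. By (1) and Markov's inequality, $\mathbb P(\mathcal E)\ge1/2$ for suitable $C$. On $\mathcal E$ there are at most $n^2$ steps.

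For any vertex $v$, let $v=v_0,\dots,v_j=1$ be its path in $\mathcal T$. Define $\omega^v$ by first creating this path, starting from $v$, and then performing all remaining steps in their original order. An edge step made with $m$ vertices present is now made with at most $m+j$. Hence
$$\frac{\mathbb P(\omega^v)}{\mathbb P(\omega)}\ge\exp\Big(-2j\sum_m\frac{\Gamma_m}{m-1}\Big)\ge e^{-C\log^2n}.$$

We can recover $\omega$ from $\omega^v$, the number $j$, and the original positions of the $j$ moved steps. So Lemma 13 applies with $b=e^{C\log^2n}$. Every rule of size at most $n/2$ therefore fails with probability at least $e^{-C\log^2n}$. Taking $n=\lfloor e^{c\sqrt{\log(1/\varepsilon)}}\rfloor$ completes the proof of Theorem 2. ∎

### 5.2 The dag

Fix $0<\eta<1/4$. Let $N$ be large, $n=\lfloor N^{\kappa-\eta}\rfloor$ and $g=\log n$. For $N<x\le n$, put
$$s(x)=(N^{1-\eta}x^{\ell-1})^{1/\ell},\qquad r(x)=N^{1/\ell}s(x).$$
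Writing $s=s(x)$ and $r=r(x)$, we have
$$N^{1-\eta/\ell}\le s\le xN^{-\eta/\ell},\qquad\frac{x^{\ell-1}}{s^\ell}=N^{\eta-1},\qquad(r/s)^\ell=N,\qquad(x/r)^{\ell-1}\le N.$$
By (3) and (4) with $h=3g$, with probability $1-o(1)$,
$$|A(x)\setminus[r(x)]|+|D(z)\cap[r(x)]|\le CNg\qquad\text{for all }x>N\text{ and }z\ge s(x).\tag{7}$$

Independently of the dag, *mark* each vertex $z$ independently with probability $\min(1,N/z)$. In what follows, paths are sequences of arrows, so parallel arrows give different paths. Call $x>N$ *good* if each of its arrows begins a path to a marked vertex $z>s(x)$ that is the only path from $x$ to $z$.

**Lemma 14.** Uniformly in $x>N$, the probability that $x$ is not good is $O(g^{-2})$.

*Proof.* Except with probability $O(1/n)$, the interval $(s,2s]$ contains at least $cN^{1-\eta/2}$ marked vertices. Condition on the marks, and apply Lemma 6 to the descendants of these vertices, from time $\lfloor2s\rfloor$, with $T=n$ and $h=g$. Except with probability $1/n$, the descendants have density at least $1-4g^{-2}$ in $[x-1]$. So every arrow of $x$ begins a path to a marked $z>s$, except with probability $O(g^{-2})$.

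For uniqueness, let $p(a,b)$ be the expected number of paths from $a$ to $b$. Then $p(a,a)=1$, and for $a>b$,
$$p(a,b)=\frac{\ell}{a-1}\prod_{b<j<a}\Big(1+\frac\ell{j-1}\Big)\le\frac{Ca^{\ell-1}}{b^\ell}.$$
Two different paths from $x$ to $z$ yield vertices $x\ge a>b\ge z$ and four arrow-disjoint paths: one from $x$ to $a$, two from $a$ to $b$, and one from $b$ to $z$. For $z>s$ we have $p(a,b)\le CN^{\eta-1}$. So the expected number of marked $z>s$ reached by two paths from $x$ is at most
$$\sum_{z>s}\frac Nz\sum_{a>b}p(x,a)p(a,b)^2p(b,z)\le CN^{\eta-1}\sum_{z>s}\frac Nz\cdot\frac{g^2x^{\ell-1}}{z^\ell}\le Cg^2N^{2\eta-1}.$$
This is $o(g^{-2})$. ∎

The *spine* of $v$ is the path from $v$ to $1$ along first arrows. It contains a given $x<v$ with probability $1/x$, independently of whether $x$ is good. Hence, with probability $1-o(1)$ uniformly in $v$, the bound (7) holds, the spine has at most $g^2$ vertices, and all spine vertices above $N$ are good.

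Let $G'$ be the graph obtained by redirecting all arrows of each marked vertex to the head of its first arrow. It is a subgraph of $G_n$.

**Lemma 15.** On the event just described, $G'$ has an ordering that starts at $v$ and gives every other vertex between $1$ and $\ell$ earlier neighbours. Outside a set $Z$ of at most $CNg^3$ vertices, this ordering preserves both the relative order and the numbers of earlier neighbours.

*Proof.* Every unmarked spine vertex is good. For each such vertex and each of its last $\ell-1$ arrows, take a path given by goodness and stop it at its first marked vertex. These *side paths* survive in $G'$. Let the $i$th run from $x_i$ to $z_i$, and let $P_i$ be its vertex set without $x_i$. It is the only path from $x_i$ to $z_i$. In particular, $P_i$ avoids the spine.

Suppose a directed path, possibly trivial, leads from $P_i$ to $P_j$, and $x_i\le x_j$. We can travel from $x_j$ along the spine to $x_i$, then along the $i$th side path, then along the given path, and finally along $P_j$ to $z_j$. Uniqueness forces $i=j$ and forces the given path to be part of that side path. Thus the $P_i$ are disjoint, and
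$$\text{any other directed path from }P_i\text{ to }P_j\text{ has }x_i>x_j.\tag{8}$$

Direct the edges of $G'$ from child to parent, and reverse the spine and all side paths. Now $v$ has out-degree $0$. Every other spine vertex has exactly one out-edge, which points along the spine towards $v$. The out-degree of each $z_i$ rises from $1$ to $2\le\ell$. All other out-degrees are unchanged.

The new orientation is acyclic. A walk that enters the spine stays in it and moves towards $v$. A cycle outside the spine would have to use both reversed and unreversed edges. By (8), $x_i$ strictly decreases along every unreversed stretch between side paths, so there is no such cycle.

Let $Z$ consist of the spine and all the sets $A(x_i)\setminus[r(x_i)]$ and $D(z_i)\cap[r(x_i)]$, taken in the original dag. It contains every $P_i$, and $|Z|\le CNg^3$ by (7).

Suppose a nontrivial path in the new orientation leads from $w\notin Z$ to $w'\notin Z$. It avoids the spine. If it meets no $P_i$, then $w>w'$. Otherwise let $P_i$ be the first and $P_j$ the last that it meets. Then $w\in D(z_i)$, $w'\in A(x_j)$ and $x_i\ge x_j$. Hence
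$$w>r(x_i)\ge r(x_j)\ge w'.$$
So we can add an edge from $w$ to $w'$ for every pair $w>w'$ outside $Z$ without creating a cycle. Take an ordering in which all edges point backwards. It starts at $v$, the only vertex of out-degree $0$, and it has the required properties. ∎

Let $\mathcal E$ be the set of labelled graphs in which at least $n/2$ vertices $v$ admit an ordering as in Lemma 15. By Markov's inequality, $G'\in\mathcal E$ with probability $1-o(1)$. Also, at most $2Ng$ vertices are marked with probability $1-o(1)$. So there is a fixed set $J$ with $|J|\le2Ng$ such that $G'\in\mathcal E$ with probability at least $1/2$ when the marked set is $J$.

Given this marked set, $G'$ has the law of the $\ell$-dag conditioned on every vertex of $J$ having all its arrows parallel. That event has probability at least $n^{-\ell|J|}$. Hence
$$\mathbb P(G_n\in\mathcal E)\ge e^{-CNg^2}.$$

A labelled graph in which each $x\ge2$ has $d_x\in[\ell]$ earlier neighbours has probability
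$$\prod_{x=2}^n\frac{\mathrm{Sur}(\ell,d_x)}{(x-1)^\ell},$$
where $\mathrm{Sur}(\ell,d)\in[1,\ell^\ell]$ counts the surjections from $[\ell]$ to $[d]$. Relabelling by an ordering from Lemma 15 therefore multiplies the probability by at least $a=e^{-CNg^3}$. There are at most $b=e^{CNg^4}$ permutations that are increasing outside a set of size $CNg^3$.

By Lemma 13, every rule of size at most $n/4$ fails with probability at least $e^{-CN\log^4N}$. For $N=\lfloor(\log(1/\varepsilon))^{1-\eta}\rfloor$ this exceeds $\varepsilon$. Thus
$$K^*(\varepsilon)\ge c\,\big(\log(1/\varepsilon)\big)^{(1-\eta)(\kappa-\eta)}.$$
Letting $\eta\to0$ completes the proof of Theorem 1. ∎
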